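\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Fp}{\mathcal{F}^{\phi}_p}
\newcommand{\Fq}{\mathcal{F}^{\phi}_q}
\newcommand{\Ft}{\mathcal{F}^{\phi}_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
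\title[Integral operators on non-radial Fock spaces]{Integral operators, capacities and Poincar\'e inequalities on Fock spaces with non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the entire functions $g$ for which $T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$ is bounded or compact from $\Fp$ to $\Fq$, $0<p,q<\infty$, for a wide class of subharmonic weights without radial symmetry. The class contains the radial weights of Constantin and Pel\'aez and, up to a bounded term, every non-harmonic subharmonic polynomial. The usual pointwise condition on $g'$ has to be complemented by a capacitary one. For $p=q\ge1$ the two together amount to a real-variable Poincar\'e inequality.

For an arbitrary doubling Fock space containing the constants, we find the admissible symbols up to one borderline degree. Examples show that boundedness can depend on $p$, and that without our hypotheses it is not determined by the local size of $g'$.
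\end{abstract}
\maketitle

\section{Introduction}

Let $H(\C)$ be the space of entire functions and $dm$ the area measure. For $\phi:\C\to\R$ and $0<p<\infty$, the weighted Fock space is
$$\Fp=\Big\{f\in H(\C):\ \|f\|^p_{\Fp}=\int_\C|f|^pe^{-p\phi}\,dm<\infty\Big\}.$$
We study the operator
$$T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad g\in H(\C),$$
and denote by $V$ the Volterra operator, which corresponds to $g(z)=z$. The symbols $\lesssim$ and $\asymp$ stand for one-sided and two-sided estimates with constants independent of the variables, and $\jz=(1+|z|^2)^{1/2}$.

The Gaussian weight was treated by Constantin \cite{C}. Constantin and Pel\'aez \cite[Theorem 3]{CP} considered a class $\I$ of smooth, rapidly increasing radial weights. They proved that $T_g:\Fp\to\Fq$ is bounded exactly when
\begin{equation}\label{CP}
\frac{|g'|(\Delta\phi)^{\frac1p-\frac1q}}{1+\phi'}\in L^\infty\quad(p\le q),\qquad
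\frac{g'}{1+\phi'}\in L^{\frac{pq}{p-q}}(\C,dm)\quad(q<p),
\end{equation}
and they also described compactness. Infinite exponents were added in \cite{MU}, and radial growth spaces were studied in \cite{BT,AD}. For non-radial perturbations of the Gaussian weight of $A_\infty$ type, a Littlewood--Paley formula is proved in \cite{CFP}, and the symbols are again the polynomials of degree at most two (see \cite[Section 6]{Chen}). Such a formula turns $T_g$ into a multiplication operator, which explains the pointwise form of \eqref{CP}. A general subharmonic weight can have long valleys and deep wells, and then the problem is no longer local. Our purpose is to solve it in this situation.

Let $\tau:\C\to(0,\infty)$ be a Lipschitz function. Multiplying it by a constant, we always take its Lipschitz constant to be at most $1/20$. We write $D_t(a)$ for the disc $D(a,t\tau(a))$, and $d$ for the distance induced by $|dz|/\tau(z)$. A function $K\ge0$ is \emph{slowly varying} if $K(z)\lesssim K(a)$ for $a\in\C$ and $z\in D_1(a)$. We say that $\phi\in C^2(\C)$ belongs to the class $\W$ if, for some such $\tau$,
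\begin{enumerate}
\item[(W1)] $\Delta\phi\asymp\tau^{-2}$, and $\tau(z)\le C_\ep e^{\ep d(z,w)}\tau(w)$ for all $z,w\in\C$ and $\ep>0$;
\item[(W2)] the function $\Lambda=1+\tau|\nabla\phi|$ is slowly varying.
\end{enumerate}
The second requirement in (W1) holds if $\nabla\tau\to0$ at infinity or if $\Delta\phi$ is a doubling measure. Condition (W2) follows from (W1) if $\phi$ is radial or convex, or if $|\nabla^2\phi|\lesssim\Delta\phi$. Up to bounded terms, which do not change the spaces, $\W$ contains $\I$ and all non-harmonic subharmonic polynomials (see Section \ref{examples}).

Fix $p,q$, a non-constant $g$, and a number $0<\delta\le\delta_0$, where $\delta_0$ is given by Lemma \ref{descent} below. Put
$$G(z)=\sup_{D_1(z)}|g'|,\qquad d\nu=e^{-q\phi}\,dm,\qquad \osc U(z)=\sup_{w,w'\in D_\delta(z)}|U(w)-U(w')|.$$
We define the capacity of a Borel set $E$ by
$$\capa(E)=\inf\Big\{\int_\C\Big(\frac{\osc U}{\tau G}\Big)^pe^{-p\phi}\,dm:\ U\in C(\C),\ U(0)=0,\ |U|\ge1\text{ on }E\Big\}.$$
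Our criterion involves the two functions
$$B(z)=\frac{|g'(z)|\,(\Delta\phi(z))^{\frac1p-\frac1q}}{\sqrt{\Delta\phi(z)}+|\nabla\phi(z)|},\qquad
b(t)=\frac{t^{1/q}}{\inf\{\capa(E)^{1/p}:\nu(E)\ge t\}},\quad t>0,$$
where $\inf\emptyset=\infty$.

\begin{theorem}\label{main}
Let $\phi\in\W$, $0<p,q<\infty$, and let $g\in H(\C)$ be non-constant. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(i)] $\Delta\phi$ has at most polynomial growth;
\item[(ii)] $\liminf_{z\to\infty}|\nabla\phi(z)|^2/\Delta\phi(z)>0$;
\item[(iii)] $V:\Fp\to\Fq$ is bounded, and there is $C$ such that $|z|+1/\tau(w)\le\tau(z)^{-C}$ whenever $|z|$ is large and $|w|\le|z|+\sqrt{\tau(z)}$;
\item[(iv)] $G$ is slowly varying.
\end{enumerate}
Then we have:
\begin{enumerate}
\item[$(I)$] Let $p\le q$.
\begin{enumerate}
\item[$(a)$] $T_g:\Fp\to\Fq$ is bounded if and only if $\nu(\C)<\infty$ and the functions $B$ and $b$ are bounded.
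\item[$(b)$] $T_g:\Fp\to\Fq$ is compact if and only if $\nu(\C)<\infty$, $\lim_{z\to\infty}B(z)=0$ and $\lim_{t\to0}b(t)=0$.
\end{enumerate}
\item[$(II)$] Let $q<p$ and $r=\frac{pq}{p-q}$. These statements are equivalent:
\begin{enumerate}
\item[$(a)$] $T_g:\Fp\to\Fq$ is compact;
\item[$(b)$] $T_g:\Fp\to\Fq$ is bounded;
\item[$(c)$] $\nu(\C)<\infty$, $B\in L^r(\C,\Delta\phi\,dm)$ and $b\in L^r((0,\infty),dt/t)$.
\end{enumerate}
\end{enumerate}
The conditions are sufficient even if none of {\rm(i)--(iv)} holds. In case {\rm(ii)} the conditions on $b$ may be omitted.
\end{theorem}

Hypotheses (i)--(iii) concern only the weight, so under each of them all symbols are described. The growth condition in (iii) allows $\Delta\phi$ to be comparable to any iterated exponential of $|z|$, and the boundedness of $V$ is itself decided by case (iv). A weight in $\I$ satisfies (ii), $\nu(\C)<\infty$ and $\sqrt{\Delta\phi}+|\nabla\phi|\asymp1+\phi'$, by \cite[Lemma 18]{CP}. Thus Theorem \ref{main} contains \cite[Theorem 3]{CP}.

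For $p=q\ge1$ the criterion takes a familiar form.

\begin{corollary}\label{poincare}
Under the hypotheses of Theorem \ref{main} with $p=q\ge1$, the operator $T_g$ is bounded on $\Fp$ if and only if $e^{-\phi}\in L^p(\C,dm)$ and
\begin{equation}\label{PI}
\inf_{c\in\C}\int_\C|U-c|^pe^{-p\phi}\,dm\lesssim\int_\C\frac{|\nabla U|^p}{|g'|^p}\,e^{-p\phi}\,dm,\qquad U\in C^1(\C).
\end{equation}
In particular, for every $\phi\in\W$, $V$ is bounded on $\Fp$ if and only if the measure $e^{-p\phi}dm$ is finite and satisfies the $L^p$ Poincar\'e inequality.
\end{corollary}

For the doubling Fock spaces of \cite{MMO} we can dispense with (W2), at the price of one undecided degree.

\begin{theorem}\label{doubling}
Let $\phi$ be subharmonic with $\Delta\phi$ a non-zero doubling measure, let $1\le p<\infty$, and assume $e^{-\phi}\in L^p(\C,dm)$. Let $\alpha_p$ be the supremum of the $\alpha\in\R$ for which \eqref{PI} holds with $\jz^{\alpha-1}$ in place of $|g'|$. If $g$ is a polynomial with $\deg g<\alpha_p$, then $T_g$ is compact on $\Fp$. If $g$ is non-constant and $T_g$ is bounded on $\Fp$, then $g$ is a polynomial with $\deg g\le\alpha_p$.
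\end{theorem}

One would like to drop the capacitary condition, or (W2), or the hypotheses (i)--(iv). Our last result shows what goes wrong in each case.

\begin{theorem}\label{sharp}
Let $1<p_0<\infty$.
\begin{enumerate}
\item[$(a)$] There is $\phi\in\W$ with $\Delta\phi\asymp\jz^2$ such that, for $1<p<\infty$, $V$ is bounded on $\Fp$ if and only if $p=p_0$.
\item[$(b)$] There is $\phi$ with $\Delta\phi$ doubling and $e^{-\phi}\in L^{p_0}$ such that $V$ is bounded on $\mathcal F^\phi_{p_0}$, but \eqref{PI} fails for $p=p_0$ and $g'=1$.
\item[$(c)$] There are $\phi\in\W$ and $g_1,g_2\in H(\C)$ with $\sup_{D_1(z)}|g_1'|\asymp\sup_{D_1(z)}|g_2'|$, $z\in\C$, such that $T_{g_1}$ is compact on $\Ft$ and $T_{g_2}$ is unbounded.
\end{enumerate}
\end{theorem}

In $(a)$ we have $B(z)\to0$ for every $p$. By $(c)$, no condition depending only on the order of magnitude of $G$ describes boundedness for all $\phi\in\W$ and all $g$. We do not claim that (i)--(iv) are the weakest possible hypotheses.

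The main step in the proofs is Proposition \ref{key}: a continuous function of finite energy coincides with some $T_gf$, up to an error which is controlled by $B$. Several of the tools are borrowed. The test functions come from H\"ormander's estimate \cite{Ho} with exponential weights, in the spirit of Christ \cite{Ch}, and solving the $\db$-equation by means of such functions follows \cite{MMO}. The use of random signs is due to Luecking \cite{L}, and the passage from Sobolev inequalities to capacities is Maz'ya's method \cite{Ma}. The potential $x^2y^2$ in Section \ref{examples} is a standard example for Witten Laplacians \cite{HN}.

Section \ref{prelim} contains local estimates and the test functions. In Section \ref{sobolev} we compare $T_g$ with a Sobolev embedding. Theorem \ref{main} is proved in Section \ref{proofmain}, and Corollary \ref{poincare} and Theorem \ref{doubling} in Section \ref{secP}. Section \ref{examples} gives examples, which include the proof of Theorem \ref{sharp}.

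\section{Preliminaries}\label{prelim}

\subsection{Some technical tools}
Unless otherwise stated, $\phi$ satisfies (W1). For later use we point out that Lemmas \ref{local}, \ref{descent}, \ref{smooth} and \ref{average} need only the part $0\le\Delta\phi\lesssim\tau^{-2}$ of it.

We have $\tau(a)/2\le\tau\le2\tau(a)$ on $D_{10}(a)$. A chain of discs shows that $K$ is slowly varying if and only if $K(z)\le Ce^{Cd(z,w)}K(w)$ for some $C$ and all $z,w$. The functions $\tau$ and $\jz$ are slowly varying, and so are sums, products and real powers of positive slowly varying functions.

For $0<\eta\le1$, an \emph{$\eta$-lattice} is a maximal set $\{a_j\}$ for which the discs $D_{\eta/3}(a_j)$ are disjoint. Then the discs $D_\eta(a_j)$ cover $\C$, and the discs $D_{10}(a_j)$ have bounded overlap. We write $\tau_j=\tau(a_j)$. For each $\ep>0$,
\begin{equation}\label{subexp}
1+\frac{|z-a|}{\tau(a)}\lesssim e^{\ep d(z,a)},\qquad\int_\C e^{-\ep d(z,a)}\,dm(z)\lesssim\tau(a)^2,\qquad\sum_je^{-\ep d(a,a_j)}\lesssim1.
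\end{equation}
Indeed, a path from $a$ of $d$-length $\ell$ has Euclidean length at most $C_\ep\ell e^{\ep\ell}\tau(a)$, which gives the first estimate. The second follows from the first with $\ep/3$. The third follows from the second and (W1), because the sum is dominated by $\int e^{-\ep d(a,\cdot)}\tau^{-2}dm$.

Let $\X$ be the set of functions $X\ge0$ such that $\int X^p\,dm\le1$ and $X(z)\le e^{d(z,w)}X(w)$ for all $z,w$. They satisfy $\sum_jX(a_j)^p\tau_j^2\lesssim1$. Conversely, for arbitrary points $z_j$ and numbers $x_j\ge0$,
\begin{equation}\label{envelope}
\sum_jx_j^p\tau(z_j)^2\lesssim1\quad\Longrightarrow\quad x_j\lesssim X(z_j)\ \text{ for some }X\in\X\text{ and all }j.
\end{equation}
By \eqref{subexp}, a multiple of $\sup_jx_je^{-d(\cdot,z_j)}$ will do.

\begin{lemma}\label{local}
For $a\in\C$ there is $h_a$, holomorphic on $D_{10}(a)$, such that $|\phi-\re h_a|+\tau|\nabla(\phi-\re h_a)|\lesssim1$ there. For $f\in H(\C)$,
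\begin{equation}\label{submean}
\sup_{D_2(a)}|f|^pe^{-p\phi}\lesssim\frac1{\tau(a)^2}\int_{D_3(a)}|f|^pe^{-p\phi}\,dm.
\end{equation}
If {\rm(W2)} holds, then for $z\in D_1(a)$
\begin{align}
|f'(z)|e^{-\phi(z)}&\lesssim\frac{\Lambda(a)}{\tau(a)}\sup_{D_2(a)}|f|e^{-\phi},\label{der}\\
\tau(a)|\nabla\phi(z)-\nabla\phi(a)|&\lesssim1+\Lambda(a)\frac{|z-a|}{\tau(a)}.\label{grad}
\end{align}
\end{lemma}

\begin{proof}
To get $\re h_a$, subtract $\frac1{2\pi}\int_{D_{10}(a)}\log\frac{|z-w|}{\tau(a)}\Delta\phi(w)\,dm(w)$ from $\phi$. Then \eqref{submean} follows from the subharmonicity of $|fe^{-h_a}|^p$. Under (W2) we have $\phi=\phi(z)+O(1)$ on $D(z,\tau(a)/\Lambda(a))$, and Cauchy's estimate gives \eqref{der}. Also $|h_a'|\lesssim\Lambda(a)/\tau(a)$ on $D_2(a)$, so $|h_a''|\lesssim\Lambda(a)/\tau(a)^2$ on $D_1(a)$. This gives \eqref{grad}.
\end{proof}

In particular, by \eqref{envelope},
\begin{equation}\label{fX}
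\|f\|_{\Fp}\le1\quad\Longrightarrow\quad|f|\lesssim Xe^\phi\ \text{ for some }X\in\X.
\end{equation}

We shall often move a point downhill. Regarding $\nabla\phi$ as a complex number, put
$$\xi=-\tau^2\nabla\phi/\Lambda,\qquad Q_t(a)=D\big(a+t\xi(a),\,t\tau(a)/4\big).$$
Note that $\xi$ is continuous and $|\xi|<\tau$.

\begin{lemma}\label{descent}
Assume {\rm(W2)}. There are $\sigma\in(0,\frac12]$, $\delta_0\in(0,\frac\sigma4]$ and $C$ such that, with $\Psi(z)=z+\sigma\xi(z)$, the following holds for all $a\in\C$.
\begin{enumerate}
\item[$(a)$] $\phi\le\phi(a)-t\Lambda(a)/2+C$ on $Q_t(a)$, for $0<t\le\sigma$.
\item[$(b)$] There is a disc $\Omega_a\subset D_1(a)$ on which $\phi\le\phi(a)+C$ and which contains $D(\Psi(z),\delta_0\tau(z))$ for every $z\in D_{\delta_0}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scalar product of $\nabla\phi$ and $\xi$ equals $-(\Lambda-1)^2/\Lambda\le2-\Lambda$. Integrating \eqref{grad}, we obtain
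$\phi\le\phi(a)-\frac34t\Lambda(a)+Ct^2\Lambda(a)+C$ on $Q_t(a)$. This gives $(a)$ for small $\sigma$.

By \eqref{grad}, $|\xi(z)-\xi(a)|\lesssim\tau(a)(\delta_0+1/\Lambda(a))$ for $z\in D_{\delta_0}(a)$. So if $\delta_0$ is small and $\Lambda(a)$ exceeds a suitable constant, $\Omega_a=Q_\sigma(a)$ satisfies $(b)$. For the remaining $a$, take $\Omega_a=D_1(a)$.
\end{proof}

\begin{lemma}\label{growth}
Assume $\nu(\C)<\infty$. Let $L\ge2$, $1\le R\le L$ and $1/L\le\rho\le1$, and suppose that $1/\tau\le L$ on $D(0,R+\rho)$. Then $|\nabla\phi|\le L^C$ on $D(0,R+\rho/2)$, with $C$ independent of $L,R,\rho$.
\end{lemma}

\begin{proof}
By \eqref{submean} with $f=1$ we have $e^{-\phi}\lesssim\tau^{-2/q}$. Let $P$ be the logarithmic potential of the restriction of $\Delta\phi\,dm/2\pi$ to $D(0,R+\rho)$. In this disc $|P|+|\nabla P|\le L^C$, so the harmonic function $h=\phi-P$ satisfies $h\ge-L^C$ and $h(0)\le L^C$. Harnack's inequality gives $|h|\le L^C$ on $D(0,R+3\rho/4)$, with a larger $C$. The gradient estimate follows.
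\end{proof}

\subsection{Test functions}

\begin{proposition}\label{peak}
For every $N>0$ there are $\eta_N>0$ and entire functions $F_a$, $a\in\C$, such that
$$|F_a|\lesssim e^{\phi-Nd(\cdot,a)}\ \text{ on }\C,\qquad|F_a|\gtrsim e^\phi\ \text{ on }D_{\eta_N}(a).$$
\end{proposition}

\begin{proof}
Let $n$ be a positive integer, $\psi=\phi/n$ and $d=d(\cdot,a)$. Norms in this proof are those of $L^2(dm)$. For compactly supported Lipschitz $v$, integration by parts gives H\"ormander's inequality $\|e^\psi\db v\|^2\ge\frac12\int|v|^2e^{2\psi}\Delta\psi\,dm$. Thus $\|e^\psi\db v\|\ge2\ep\|e^\psi v/\tau\|$ with $\ep=c/\sqrt n$, where $c>0$ does not depend on $n$. Apply this to $ve^{-\ep d}$. Since $|\db d|\le1/\tau$, we get
$$\|e^{\psi-\ep d}\db v\|\ge\ep\|e^{\psi-\ep d}v/\tau\|.$$
By duality, for $\omega\in C_c^\infty$ the equation $\db w=\omega$ has a solution with $\|we^{\ep d-\psi}\|\le\ep^{-1}\|\tau\omega e^{\ep d-\psi}\|$.

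Let $\zeta=(z-a)/\tau(a)$, and let $\chi$ be a fixed smooth function of $\zeta$, supported in $|\zeta|<1$ and equal to $1$ near $0$. Take $\omega=e^{h_a/n}\db\chi/\zeta$. Then $F=\chi e^{h_a/n}-\zeta w$ is entire and $F(a)=e^{h_a(a)/n}$. By \eqref{subexp}, $\|Fe^{3\ep d/4-\psi}\|\lesssim\tau(a)$. Now \eqref{submean} for $\psi$ and (W1) yield $|F|\lesssim e^{\psi-\ep d/2}$. Hence $F_a=F^n$ satisfies the upper bound once $c\sqrt n\ge2N$. The lower bound holds because $F_ae^{-h_a}$ is uniformly bounded on $D_1(a)$ and equals $1$ at $a$.
\end{proof}

\begin{corollary}\label{dbar}
Let $K$ be slowly varying and let $\omega$ be smooth, with $|\omega|\le Ke^\phi/\tau$. Then $\db w=\omega$ has a smooth solution with $|w|\lesssim Ke^\phi$. The constant depends on $K$ only through its constant of slow variation.
\end{corollary}

\begin{proof}
Choose $N$ with $K(a)\lesssim e^{(N-1)d(z,a)}K(z)$. Take an $\eta$-lattice with $2\eta\le\eta_N$, and a smooth partition of unity $\{\chi_j\}$ subordinate to $\{D_{2\eta}(a_j)\}$. Put
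$$w=\sum_jF_{a_j}\cdot\Big(\frac1{\pi z}*\frac{\chi_j\omega}{F_{a_j}}\Big).$$
The $j$-th convolution is $O(K(a_j))$ on $\C$, so the $j$-th term is $O(Ke^{\phi-d(\cdot,a_j)})$. By \eqref{subexp} the series converges locally uniformly and obeys the required bound.
\end{proof}

\section{A Sobolev embedding}\label{sobolev}

In this section and the next, $\phi\in\W$. For a positive, locally bounded Borel function $H$ and $U\in C(\C)$, let
$$\E_H(U)=\int_\C\Big(\frac{\osc U}{\tau H}\Big)^pe^{-p\phi}\,dm.$$
We compare the following families of functions, the last two of which make sense for any $H\ge0$:
\begin{align*}
\TT&=\{T_gf:\ \|f\|_{\Fp}\le1\},\\
\U_H&=\{U\in C(\C):\ U(0)=0,\ \E_H(U)\le1\},\\
\VV_H&=\{Vf:\ f\in H(\C),\ |f|\le HXe^\phi\text{ for some }X\in\X\},\\
\RR_H&=\{U\in C(\C):\ |U|\le1+\tau H\Lambda^{-1}Xe^\phi\text{ for some }X\in\X\}.
\end{align*}
A family is called \emph{bounded} if it is bounded in $L^q(\nu)$. It is called \emph{tight} if, in addition, $\int_{|z|>R}|U|^qd\nu\to0$ uniformly over the family as $R\to\infty$. By \eqref{submean} and Montel's theorem, $T_g$ is compact if and only if $\TT$ is tight. From now on $r=pq/(p-q)$ if $q<p$, and $r=\infty$ if $p\le q$.

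\subsection{Capacities}

\begin{proposition}\label{mazya}
Assume $\nu(\C)<\infty$. The family $\U_G$ is bounded if and only if $b\in L^r(dt/t)$. If $r<\infty$, it is then tight. If $r=\infty$, it is tight if and only if $b(t)\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
Put $\kappa_i=\inf\{\capa(E):\nu(E)\ge2^i\}$ and $b_i=b(2^i)=2^{i/q}\kappa_i^{-1/p}$. On $[2^i,2^{i+1}]$ we have $b_{i+1}\lesssim b\lesssim b_i$, and $b_i=0$ for large $i$. So we may work with the sequence $(b_i)_{i\in\mathbb Z}$.

Suppose $(b_i)\in\ell^r$, and let $U\in\U_G$. We may assume $U\ge0$. Set $U_k=\min\{(U-2^{k-1})_+,2^{k-1}\}$. At each point $\osc U_k\le\min\{\osc U,2^{k-1}\}$, and $\osc U_k\neq0$ for at most two $k$ with $2^{k-1}>\osc U$. Hence $\sum_k(\osc U_k)^p\lesssim(\osc U)^p$, and
$$\sum_k2^{kp}\capa\{U\ge2^k\}\lesssim1.$$
Let $A$ be a Borel set and $t_k=\nu(A\cap\{U\ge2^k\})$. For each $i$ such that some $t_k$ lies in $[2^i,2^{i+1})$, let $k(i)$ be the largest such $k$. Summing over these $i$ and using H\"older's inequality,
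$$\int_AU^qd\nu\lesssim\sum_i2^{k(i)q}2^i=\sum_ib_i^q\big(2^{k(i)p}\kappa_i\big)^{q/p}\lesssim\big\|(b_i)_{2^i\le\nu(A)}\big\|_{\ell^r}^q.$$
This proves all the sufficiency statements.

Now let $\U_G$ be bounded. Then every $\kappa_i$ is positive. For finitely many $i$ with $\kappa_i<\infty$, choose continuous $U^i\ge0$ with $U^i(0)=0$, $\nu\{U^i\ge1\}\ge2^i$ and $\E_G(U^i)\le2\kappa_i$. Given $c_i\ge0$, put $U=\max_ic_i\kappa_i^{-1/p}U^i$. Then $\E_G(U)\le2\sum c_i^p$. The decreasing rearrangement of $U$ with respect to $\nu$ is at least $c_i\kappa_i^{-1/p}$ on $(2^{i-1},2^i)$. Therefore $\sum(b_ic_i)^q\lesssim(\sum c_i^p)^{q/p}$, which means that $(b_i)\in\ell^r$.

Finally, a chain of small discs shows that $\U_G$ is uniformly bounded on compact sets. So if it is tight, then $\int_A|U|^qd\nu\to0$ uniformly as $\nu(A)\to0$. Any $E$ with $\nu(E)\ge t$ contains a set $A$ with $\nu(A)=t$, and it follows that $b(t)\to0$.
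\end{proof}

\subsection{From entire functions to continuous functions}

\begin{proposition}\label{easy}
There is $C$ such that $\TT\subset C(\U_G+\RR_G)$.
\end{proposition}

\begin{proof}
Let $u=T_gf\in\TT$, take $X$ from \eqref{fX}, and put $U=u\circ\Psi-u(\Psi(0))$. Integrating $u'=g'f$ along segments in $\Omega_z$ gives $\osc U(z)\lesssim(\tau GXe^\phi)(z)$. Thus $\E_G(U)\lesssim1$. Moreover $|u(\Psi(0))|\lesssim1$, and by Lemma \ref{descent}$(a)$
$$|u-u\circ\Psi|\lesssim\tau GXe^\phi\int_0^\sigma e^{-t\Lambda/2}dt\lesssim\frac{\tau G}\Lambda Xe^\phi.\qedhere$$
\end{proof}

\subsection{From continuous functions to entire functions}
We first regularize. The gain of the factor $1/\Lambda$ in the next lemma will make up for the loss in Cauchy's estimate.

\begin{lemma}\label{smooth}
Let $H>0$ be slowly varying, and let $\{a_j\}$ be an $\eta$-lattice, with $\eta$ small enough in terms of $\phi$ and $\delta$. Let $\{\chi_j\}$ be a smooth partition of unity subordinate to $\{D_{2\eta}(a_j)\}$, with $|\nabla\chi_j|\lesssim1/\tau_j$. If $\E_H(U)\le1$ and $\widetilde U=\sum_jU(a_j)\chi_j$, then there are $x_j\ge0$ such that $\sum_jx_j^p\tau_j^2\lesssim1$ and
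$$|\widetilde U-U|+\tau|\nabla\widetilde U|\lesssim x_j\frac{\tau H}\Lambda e^\phi\quad\text{on }D_\eta(a_j).$$
\end{lemma}

\begin{proof}
The left side is $O(o_j)$, where $o_j$ is the oscillation of $U$ on $D_{6\eta}(a_j)$. So we may take
$$x_j=\frac{o_j\Lambda(a_j)}{\tau_jH(a_j)}\sup_{D_\eta(a_j)}e^{-\phi}.$$
Let $z\in Q_{\delta/2}(a_j)$. If $\eta\le\delta/20$, then $D_{6\eta}(a_j)\subset D_\delta(z)$, so $o_j\le\osc U(z)$. By Lemma \ref{descent}, $\phi(z)\le\phi(a_j)-\delta\Lambda(a_j)/4+C$. By (W2), $\phi\ge\phi(a_j)-\delta\Lambda(a_j)/8$ on $D_\eta(a_j)$ if $\eta$ is small. Since $\Lambda\lesssim e^{\delta\Lambda/8}$, we obtain
$$x_j\lesssim\frac{\osc U(z)}{\tau(z)H(z)}e^{-\phi(z)}.$$
Raise this to the power $p$, integrate over $Q_{\delta/2}(a_j)$, and sum over $j$.
\end{proof}

\begin{proposition}\label{key}
Let $G_0\ge0$ be slowly varying (possibly $G_0=0$), and suppose that $H=G+G_0$ is slowly varying. Then there is $C$ such that
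$$\U_H\subset C(\TT+\VV_{G_0}+\RR_H).$$
\end{proposition}

\begin{proof}
We proceed in three steps.

\emph{Step 1. A partition of unity which avoids the zeros of $g'$.} Fix an $\eta$-lattice as in Lemma \ref{smooth}. Call $j$ \emph{good} if $G(a_j)\ge G_0(a_j)$. For good $j$, the functions $\zeta\mapsto g'(a_j+\tau_j\zeta)/H(a_j)$ are uniformly bounded on $|\zeta|<2$, and their maximum modulus on $|\zeta|\le1$ is at least $1/2$. They therefore lie in a compact set of holomorphic functions which does not contain $0$. Each member of this set is zero-free on some closed annulus centred at $0$ inside $\{\eta<|\zeta|<2\eta\}$. By compactness, there are closed annuli $A_j\subset D_{2\eta}(a_j)\setminus D_\eta(a_j)$, centred at $a_j$ and of width $\asymp\tau_j$, such that
\begin{equation}\label{annulus}
|g'|\gtrsim H\quad\text{on }A_j,\qquad j\text{ good}.
\end{equation}
For the other $j$ take any annuli of this shape. Let $Z_j$ be the closed disc bounded by the outer circle of $A_j$. Choose smooth $0\le\theta_j\le1$, supported in $Z_j$ and equal to $1$ on $Z_j\setminus A_j$, with $|\nabla\theta_j|\lesssim1/\tau_j$. Put $\chi_j=\theta_j\prod_{k<j}(1-\theta_k)$.

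Let $U\in\U_H$. The function $\widetilde U=\sum U(a_j)\chi_j$ is locally constant outside $\bigcup A_j$. By Lemma \ref{smooth} and \eqref{envelope}, there is $X\in\X$ with
\begin{equation}\label{tildeU}
|\widetilde U-U|+\tau|\nabla\widetilde U|\lesssim\frac{\tau H}\Lambda Xe^\phi.
\end{equation}
Call $j$ and $k$ neighbours if $D_{3\eta}(a_j)$ meets $D_{3\eta}(a_k)$. Let $J_1$ be the set of indices all of whose neighbours are good, and $J_2\subset J_1$ the set of indices all of whose neighbours are in $J_1$. Put $\varphi_i=\sum_{j\in J_i}\chi_j$ for $i=1,2$. By slow variation,
\begin{equation}\label{bad}
G_0\asymp H\quad\text{on the supports of }1-\varphi_1\text{ and }1-\varphi_2.
\end{equation}
If $G_0=0$ these supports are empty, and $w_2,w_3,f_1$ below vanish.

\emph{Step 2. An entire function close to $U$.} By \eqref{annulus}, $|g'|\gtrsim H$ on the support of $\varphi_1\db\widetilde U$. So \eqref{tildeU}, \eqref{bad} and Corollary \ref{dbar} provide $w_1,w_2$ with
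\begin{align*}
\db w_1&=\varphi_1\db\widetilde U/(g')^2,&|w_1|&\lesssim\frac\tau{\Lambda H}Xe^\phi,\\
\db w_2&=(1-\varphi_1)\db\widetilde U,&|w_2|&\lesssim\frac{\tau G_0}\Lambda Xe^\phi.
\end{align*}
The function $u=\widetilde U-(g')^2w_1-w_2$ is entire, and
\begin{equation}\label{uU}
|u-U|\lesssim\frac{\tau H}\Lambda Xe^\phi,\qquad|u'|\lesssim HXe^\phi.
\end{equation}
The second bound is Cauchy's estimate for $u-\widetilde U(z)$ on $D(z,\tau(z)/\Lambda(z))$, where $\phi=\phi(z)+O(1)$.

\emph{Step 3. Division by $g'$.} Let $j\in J_2$. On $D_{3\eta}(a_j)$ we have $\varphi_1=1$, so $w_2$ is holomorphic there, and $|w_2'|\lesssim G_0Xe^\phi$ on $Z_j$ by Cauchy's estimate. Near a zero of $g'$ in $D_{3\eta}(a_j)$, the function $\widetilde U$ is constant and $w_1$ is holomorphic. Hence
$$f_0=\frac{(u+w_2)'}{g'}=\frac{(\widetilde U-(g')^2w_1)'}{g'}$$
is holomorphic on $D_{3\eta}(a_j)$. By \eqref{annulus} and \eqref{uU}, $|f_0|\lesssim Xe^\phi$ on $\partial Z_j$. The maximum principle for $f_0e^{-h_{a_j}}$ extends this bound to $Z_j$.

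Thus $\varphi_2f_0$ is smooth on $\C$, and by \eqref{bad} we can solve
$$\db w_3=f_0\db\varphi_2,\qquad|w_3|\lesssim\frac{G_0}HXe^\phi.$$
Then $f=\varphi_2f_0-w_3$ is entire, and $\|f\|_{\Fp}\lesssim1$. The entire function
$$f_1=u'-g'f=(1-\varphi_2)u'-\varphi_2w_2'+g'w_3$$
satisfies $|f_1|\lesssim G_0Xe^\phi$. Finally,
$$U=T_gf+Vf_1+\big(u(0)+U-u\big).$$
Since $U(0)=0$, \eqref{uU} gives $|u(0)|\lesssim X(0)\lesssim1$, so the last term lies in $C\RR_H$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{The pointwise condition}
Fix a $1$-lattice. For $H\ge0$ put
$$B_j(H)=\frac{\tau_j^{1+2/q-2/p}}{\Lambda(a_j)}\sup_{D_1(a_j)}H.$$
We say that $H$ satisfies $(P)$ if $(B_j(H))\in\ell^r$, and that it satisfies $(P_0)$ if also $B_j(H)\to0$. For $r<\infty$ the two conditions coincide. We have $B\asymp|g'|\tau^{1+2/q-2/p}/\Lambda$. So, by subharmonicity and bounded overlap, $B\in L^r(\Delta\phi\,dm)$ if and only if $|g'|$ satisfies $(P)$, if and only if $G$ does. For $r=\infty$, the condition $B\to0$ corresponds in the same way to $(P_0)$.

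If $X\in\X$, then $\int_{D_1(a_j)}(\tau HX/\Lambda)^qdm\lesssim B_j(H)^q(X(a_j)^p\tau_j^2)^{q/p}$. By H\"older's inequality, when $\nu(\C)<\infty$,
\begin{equation}\label{rem}
H\text{ satisfies }(P)\ \Rightarrow\ \RR_H\text{ is bounded},\qquad H\text{ satisfies }(P_0)\ \Rightarrow\ \RR_H\text{ is tight}.
\end{equation}
Together with Propositions \ref{mazya} and \ref{easy}, this proves that the conditions of Theorem \ref{main} are sufficient for every $\phi\in\W$ and every $g$.

\begin{lemma}\label{nec}
If $T_g:\Fp\to\Fq$ is bounded, then $G$ satisfies $(P)$ and $\nu(\C)<\infty$. If it is compact, then $G$ satisfies $(P_0)$.
\end{lemma}

\begin{proof}
Let $z_j$ be a point of $\overline{D_1(a_j)}$ where $|g'|$ is largest, and write $B_j=B_j(|g'|)$. By \eqref{submean} and \eqref{der} applied to $T_gf$,
\begin{equation}\label{test}
B_j^q\tau_j^{2q/p}|f(z_j)|^qe^{-q\phi(z_j)}\lesssim\int_{D_3(a_j)}|T_gf|^q\,d\nu.
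\end{equation}
Take $N=2$ in Proposition \ref{peak}, and consider a finite sum $f=\sum_k\pm c_k\tau_k^{-2/p}F_{z_k}$. By \eqref{subexp} and \eqref{envelope}, $\|f\|_{\Fp}\lesssim\|c\|_{\ell^p}$. The mean of $|f(z_j)|^q$ over the signs dominates the $q$-th power of the modulus of the $j$-th term. Summing \eqref{test} gives $\sum|B_jc_j|^q\lesssim\|c\|_{\ell^p}^q$, that is, $(B_j)\in\ell^r$. If $\TT$ is tight, then \eqref{test} with $f=\tau_j^{-2/p}F_{z_j}$ gives $B_j\to0$.

Next write $g'=z^nk$ with $k(0)\ne0$. By $(P)$ and Cauchy's estimate, $|k|+|k'|\lesssim e^{Cd(\cdot,0)}$. Take $F_0$ from Proposition \ref{peak}, and choose a polynomial $\Pi$ of degree at most $n$ such that $u=\Pi k^2F_0=1+O(z^{n+1})$ near $0$. Then $f=u'/g'$ is entire. If $N$ is large, \eqref{der} shows that $|u|+|f|\lesssim e^{\phi-d(\cdot,0)}$. Hence $1=u-T_gf\in\Fq$.
\end{proof}

\subsection{The capacitary condition}
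In this subsection we assume that $\nu(\C)<\infty$ and that $G$ satisfies $(P)$.

\begin{lemma}\label{floor}
In each of the cases {\rm(i)--(iv)} there is a slowly varying $G_0\ge0$ such that $H=G+G_0$ is slowly varying, $H$ satisfies $(P)$, and $\VV_{G_0}$ is bounded. If $G$ satisfies $(P_0)$, then so does $H$, and $\VV_{G_0}$ is tight.
\end{lemma}

\begin{proof}
In case (iv) take $G_0=0$.

\emph{Case} (i). By Lemma \ref{growth}, $\nabla\phi$ has polynomial growth, so $(P)$ forces $g$ to be a polynomial. Then $\sup_{D_3(z)}|g'|\le3^{\deg g}G(z)$, and we are in case (iv).

\emph{Case} (ii). For a suitable $C$, the slowly varying function
$$G_0=C\Lambda\tau^{2/p-2/q-1}\sup_jB_j(G)e^{-d(\cdot,a_j)}$$
majorizes $G$, so $H\asymp G_0$. By \eqref{subexp}, it inherits $(P)$ or $(P_0)$ from $G$.

Suppose $\tau|\nabla\phi|\ge c>0$ for $|z|\ge R_0$. Given $z$ in this region, solve $\gamma'=-\nabla\phi(\gamma)/|\nabla\phi(\gamma)|^2$, $\gamma(0)=z$. As long as $|\gamma|\ge R_0$, we have $\phi(\gamma(t))=\phi(z)-t$ and $d(z,\gamma(t))\le t/c$. In particular $\gamma$ does not escape to infinity in finite time. By \eqref{submean} and (W1),
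$$e^{t-\phi(z)}\lesssim\tau(\gamma(t))^{-2/q}\le C_ze^{t/2},$$
so $\gamma$ reaches the circle $|z|=R_0$ at a finite time $t_0$. Let $|f|\le G_0Xe^\phi$ and $Y=\tau G_0X/\Lambda$. Since $|\gamma'|\asymp\tau/\Lambda$,
$$|Vf(z)|\lesssim1+e^{\phi(z)}\int_0^{t_0}e^{-t}Y(\gamma(t))\,dt\lesssim1+e^{\phi(z)}\sup_jY(a_j)e^{-cd(z,a_j)/2}.$$
For $|z|\le R_0$ we simply have $|Vf(z)|\lesssim1$. Therefore, for every Borel set $A$,
$$\int_A|Vf|^qd\nu\lesssim\nu(A)+\sum_jB_j(G_0)^q\big(X(a_j)^p\tau_j^2\big)^{q/p}\,\frac1{\tau_j^2}\int_Ae^{-cqd(\cdot,a_j)/2}\,dm.$$
The last factor is bounded by \eqref{subexp}. For $A=\{|z|>R\}$ and fixed $j$ it tends to $0$ as $R\to\infty$. H\"older's inequality now gives both assertions about $\VV_{G_0}$.

\emph{Case} (iii). Take $G_0=\tau$, which tends to $0$ at infinity. By Lemma \ref{nec} for $V$, the function $1$ satisfies $(P)$, so $\tau$ satisfies $(P_0)$. The entire $f$ with $|f|\le\tau Xe^\phi$ for some $X\in\X$ form a relatively compact set in $\Fp$, so $\VV_\tau$ is tight.

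Let $|z|$ be large and $\rho=\sqrt{\tau(z)}$. Lemma \ref{growth} and $(P)$ give $|g'|\le\tau(z)^{-C}$ on $D(z,\rho/2)$. Apply the three circles theorem with radii $\tau(z)$, $3\tau(z)$ and $\rho/2$. With $\theta=\log3/\log\frac{\rho}{2\tau(z)}$ we have $\tau(z)^{-\theta}\lesssim1$, and so
$$\sup_{D_3(z)}|g'|\le G(z)^{1-\theta}\tau(z)^{-C\theta}\le H(z)\tau(z)^{-(C+1)\theta}\lesssim H(z).$$
On compact sets $H\asymp1$. Hence $H$ is slowly varying.
\end{proof}

We can now finish the proof. Let $T_g$ be bounded. By Lemma \ref{nec} we may apply Lemma \ref{floor}. Proposition \ref{key} and \eqref{rem} then show that $\U_H$ is bounded, and that it is tight if $T_g$ is compact. Since $G\le H$, we have $\U_G\subset\U_H$, and Proposition \ref{mazya} gives the conditions on $b$.

In case (ii) we have $\TT\subset C\VV_{G_0}$ by \eqref{fX}. So by Lemma \ref{floor} the conditions on $\nu$ and $B$ are already sufficient. \qed

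\section{Poincar\'e inequalities and doubling weights}\label{secP}

Throughout this section $p=q\ge1$.

\begin{lemma}\label{average}
Assume {\rm(W2)}, and let $H>0$ be slowly varying with $\tau H\lesssim\Lambda$. For $U\in C^1(\C)$, let $U^*(z)$ be the mean of $U$ over $D(\Psi(z),\delta\tau(z))$. Then
$$\E_H(U^*)^{1/p}+\|U-U^*\|_{L^p(\nu)}\lesssim\|\nabla U/H\|_{L^p(\nu)}.$$
\end{lemma}

\begin{proof}
Let $Y=|\nabla U|e^{-\phi}$, and let $Y_t(z)$ be the mean of $Y$ over $D_t(z)$. Then $\|Y_t\|_{L^p(D_1(a))}\lesssim\|Y\|_{L^p(D_3(a))}$ uniformly in $a$ and $0<t\le1$. Lemma \ref{descent}$(b)$ and the $L^1$ Poincar\'e inequality on $\Omega_z$ give $\osc U^*\lesssim\tau Y_1e^\phi$. This bounds $\E_H(U^*)$.

Join $z$ by segments to the points of $D(\Psi(z),\delta\tau(z))$. At time $t\in(0,1]$ the segments fill the disc $D(z+t\sigma\xi(z),t\delta\tau(z))\subset Q_{t\sigma}(z)\subset D_t(z)$. By Lemma \ref{descent}$(a)$,
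$$|U-U^*|e^{-\phi}\lesssim\tau\int_0^1e^{-t\sigma\Lambda/2}\,Y_t\,dt.$$
By Minkowski's inequality, the norm of the right side in $L^p(D_1(a))$ is at most a constant times $\frac{\tau(a)}{\Lambda(a)}\|Y\|_{L^p(D_3(a))}$. Use $\tau/\Lambda\lesssim1/H$ and sum the $p$-th powers over a lattice.
\end{proof}

\subsection{Proof of Corollary \ref{poincare}}
Suppose $\nu(\C)<\infty$. If $u$ is entire and $u(0)=0$, then $|c|\lesssim\|u-c\|_{\Fp}$ by \eqref{submean}, and so
\begin{equation}\label{const}
\|u\|_{\Fp}\lesssim\inf_c\|u-c\|_{\Fp}.
\end{equation}
Hence \eqref{PI} with $U=T_gf$ shows that $T_g$ is bounded.

Conversely, let $T_g$ be bounded. In Section \ref{proofmain} we saw that $\nu(\C)<\infty$, and we found a slowly varying $H\ge|g'|$ such that $\tau H\lesssim\Lambda$ and $\U_H$ is bounded. Lemma \ref{average} gives \eqref{PI} with $c=U^*(0)$. \qed

\subsection{Proof of Theorem \ref{doubling}}
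We use the following facts from \cite[Section 2]{MMO}. Let $\rho(z)$ be the radius of the disc about $z$ of $\Delta\phi$-mass one, and $\tau=\rho/20$. Then $\rho$ is $1$-Lipschitz, $\rho(z)\gtrsim\jz^{-C}$, and $d(z,w)\gtrsim(|z-w|/\rho(w))^{c}$ for $|z-w|\ge\rho(w)$, with some $c>0$. Moreover, after adding a bounded function we may assume that $\phi$ is smooth, with doubling Laplacian $\Delta\phi\asymp\tau^{-2}$. In particular (W1) holds.

If $\deg g<\alpha_p$, then by \eqref{const} we have $\|T_gf\|_{\Fp}\lesssim\|\jz^{-\ep}f\|_{L^p(\nu)}$ for some $\ep>0$. So $T_g$ is compact. Now let $T_g$ be bounded, with $g$ non-constant, and fix $\ep\in(0,1)$.

\emph{Step 1. $g$ is a polynomial.} By Lemma \ref{growth}, $\phi$ and $\nabla\phi$ have polynomial growth. By doubling, $\int_{D_R(a)}\Delta\phi\,dm\lesssim R^C$ for $R\ge1$. Write the Hadamard representation of $\phi$ with centre $a$, using the kernel $\log(|z-w|/\tau(a))$ for $w\in D_{10}(a)$ and a canonical kernel of a fixed large genus for the other $w$. It gives a polynomial $P_a$, of degree bounded independently of $a$, such that
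$$|\phi-\re P_a|+\tau|\nabla(\phi-\re P_a)|\lesssim1\quad\text{on }D_5(a).$$
Let $\|\cdot\|_t$ be the maximum modulus on $|\zeta|\le t$, and put $\Pi(\zeta)=\tau(a)P_a'(a+\tau(a)\zeta)$. Then
$$\Lambda(a)\asymp1+|\Pi(0)|,\qquad\Lambda^*(a):=\sup_{D_1(a)}\Lambda\asymp1+\|\Pi\|_1.$$
Since the degree of $\Pi$ is bounded, $\Lambda^*$ is slowly varying.

Regard $v=e^{-P_a}T_gF_a$ and $w=\tau(a)g'F_ae^{-P_a}$ as functions of $\zeta=(z-a)/\tau(a)$. Then
\begin{equation}\label{ode}
v'+\Pi v=w,
\end{equation}
and $\|v\|_1\lesssim1$ by \eqref{submean}. Taking $\zeta=0$ gives $\tau|g'|\lesssim\Lambda$. So $g$ is a polynomial, say of degree $n\ge1$, and $\tau\jz^{n-1}\lesssim\Lambda$.

\emph{Step 2. Condition {\rm(W2)} holds on a smaller scale.} Let $|a|$ be large and $\lambda=\tau(a)|a|^{n-1}$, so that $\|w\|_1\asymp|w(0)|\asymp\lambda\gtrsim|a|^{-C}$. Given $0<t<t'\le1$, we have $|\Pi|\gtrsim\|\Pi\|_1$ on some circle of radius between $t$ and $(t+t')/2$. By \eqref{ode}, Cauchy's estimate and the maximum principle,
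$$\|\Pi\|_1\|v\|_t\le C(t,t')\,(\lambda+\|v\|_{t'}).$$
Suppose $\|\Pi\|_1\ge|a|^\ep$. After $k$ iterations, with $k=k(\ep)$ large, we obtain
$\|v\|_{1/2}\lesssim\lambda/\|\Pi\|_1+\|\Pi\|_1^{-k}\lesssim\lambda/\|\Pi\|_1$.
Then \eqref{ode} at $0$ gives $\|\Pi\|_1\lesssim1+|\Pi(0)|$. We conclude that $\Lambda^*\lesssim\Lambda+\jz^\ep$ on $\C$.

Put $s=c\tau\jz^{-\ep}$, with $c$ so small that $s\le\tau$ and $s$ is $\frac1{20}$-Lipschitz. Then
$$\Lambda_s:=1+s|\nabla\phi|\asymp1+\jz^{-\ep}\Lambda^*$$
is slowly varying, with respect to $\tau$ and hence also to $s$. Moreover $s\jz^{n-1}\lesssim\Lambda_s$.

\emph{Step 3. The Poincar\'e inequality.} Let $H=\jz^{n-1-3\ep}$ and $\|\nabla U/H\|_{L^p(\nu)}\le1$. Apply Lemma \ref{average} to $U$, and then Lemma \ref{smooth} to $U^*$, both with $s$ in place of $\tau$. Next apply \eqref{envelope}, for $\tau$, to the numbers $x_j\langle a_j\rangle^{-2\ep}$. We obtain a smooth $\widetilde U$ and $X\in\X$ with
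$$\|U-U^*\|_{L^p(\nu)}\lesssim1,\qquad|\widetilde U-U^*|+s|\nabla\widetilde U|\lesssim\frac s{\Lambda_s}\jz^{n-1-\ep}Xe^\phi.$$
On compact sets $X\asymp X(0)$. So these bounds persist if we use a fixed cut-off function to make $\widetilde U$ equal to $\widetilde U(0)$ on an open disc containing the zeros of $g'$. By Corollary \ref{dbar}, there is $w_1$ with
$$\db w_1=\db\widetilde U/(g')^2,\qquad|(g')^2w_1|\lesssim\frac s{\Lambda_s}\jz^{n-1}Xe^\phi\lesssim Xe^\phi.$$
As in Proposition \ref{key}, $u=\widetilde U-(g')^2w_1$ and $f=u'/g'$ are entire. Cauchy's estimate on discs of radius $s/\Lambda_s$ gives $|u'|\lesssim\jz^{n-1}Xe^\phi$. Using the maximum principle near the zeros of $g'$, we get $|f|\lesssim Xe^\phi$. Since $u=u(0)+T_gf$, it follows that $\|U-u(0)\|_{L^p(\nu)}\lesssim1$. Thus $\alpha_p\ge n-3\ep$, and we let $\ep\to0$. \qed

\section{Examples}\label{examples}

In this section $z=x+iy$, and $r$ denotes the radial variable.

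\medskip
\noindent\textbf{Example 1: Weights in $\W$.} If $\nabla\tau\to0$ at infinity, then $\log\tau$ is locally $\ep$-Lipschitz for $d$ outside a compact set. This gives the second part of (W1). Next, by Gronwall's inequality, (W2) holds whenever $\tau^2|\nabla^2\phi|\lesssim\Lambda$. This covers convex weights satisfying (W1). It also covers radial ones, because their Hessian has eigenvalues $\phi'/r$ and $\Delta\phi-\phi'/r$, while $\tau\lesssim r$ for $r\ge1$. In particular, each weight in $\I$ belongs to $\W$ after a change on a compact set.

Let $P$ be a non-harmonic subharmonic polynomial in $x,y$. By the equivalence of norms on polynomials of bounded degree, $\Delta P$ is doubling and $\Delta P\lesssim\tau^{-2}$, with $\tau$ as in the proof of Theorem \ref{doubling}. The regularization $\phi$ of $P$ then satisfies (W1) and $\tau|\nabla(\phi-P)|\lesssim1$. Suppose that (W2) fails. Then there are $a_n\to\infty$ such that the polynomials $\Pi_n(\zeta)=\tau(a_n)\partial P(a_n+\tau(a_n)\zeta)$ satisfy $1+|\Pi_n(0)|=o(\|\Pi_n\|_1)$. Since $\db\Pi_n=O(1)$, a subsequence of $\Pi_n/\|\Pi_n\|_1$ converges to a non-zero holomorphic polynomial vanishing at $0$. By a winding number argument, for large $n$ in this subsequence $\nabla P$ vanishes inside some circle contained in $D_1(a_n)$, but not on it. The real algebraic set $\{\nabla P=0\}$ would then have infinitely many components, which is impossible. So $\phi\in\W$, and case (i) of Theorem \ref{main} applies.

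\medskip
\noindent\textbf{Example 2: Proof of Theorem \ref{sharp}$(a)$.} Let $1<p<\infty$, $p'=p/(p-1)$, and
$$\phi(z)=x^2y^2+\Phi(|z|),\qquad\Delta\phi=2r^2+\Phi''+\Phi'/r.$$
Assume that $e^{-\phi}\in L^p$ and $0\le\Delta\phi\lesssim\tau^{-2}$, with $\tau$ radial. For a positive function $\varrho$ on $[1,\infty)$, put
$$I(s)=\Big(\int_s^\infty e^{-p\Phi}\frac{dr}r\Big)^{1/p},\qquad J(s)=\Big(\int_1^se^{p'\Phi}\varrho^{1-p'}dr\Big)^{1/p'},\qquad M(\varrho)=\sup_{s>1}I(s)J(s).$$
Muckenhoupt's theorem \cite{Mu} says that $M(\varrho)<\infty$ if and only if
$$\int_1^\infty|v-v(1)|^pe^{-p\Phi}\frac{dr}r\lesssim\int_1^\infty|v'|^pe^{-p\Phi}\varrho\,dr$$
for all locally absolutely continuous $v$. We claim that
\begin{equation}\label{hardy}
\eqref{PI}\text{ with }g'=1\ \Rightarrow\ M(1/r)<\infty,\qquad M(\tau)<\infty\ \Rightarrow\ V\text{ is bounded on }\Fp.
\end{equation}
For $r\ge1$ we have $\int_0^{2\pi}e^{-p\phi(re^{i\theta})}r\,d\theta\asymp e^{-p\Phi(r)}/r$. So the first implication follows by taking $U$ radial and zero on the unit disc.

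For the second, by symmetry it suffices to estimate $u=Vf$ for $r\ge1$ and $0\le\theta\le\pi/4$. If $0\le t\le\theta$, then $\phi(re^{i\theta})-\phi(re^{it})\ge cr^4(\theta-t)^2$. Hence
$$|u(re^{i\theta})-u(r)|e^{-\phi(re^{i\theta})}\le r\int_0^\theta e^{-cr^4(\theta-t)^2}|f(re^{it})|e^{-\phi(re^{it})}\,dt,$$
which is controlled by Young's inequality. The term $u(r)$ is controlled by the Hardy inequality above, because $\int_1^\infty|f(r)|^pe^{-p\Phi}\tau\,dr\lesssim\|f\|^p_{\Fp}$ by \eqref{submean}. This proves \eqref{hardy}.

Now let $\Phi(r)=r^2$ up to a large integer $n_0$. On $[n,n+1]$, $n\ge n_0$, let $\Phi$ be continuous and piecewise linear, as follows. It rises with slope $n$ on $[n,n+\frac14]$. For odd $n$, it then falls with slope $-n$ by the amount $d_n=\frac1{p_0'}\log n$, and afterwards stays constant for a length $\frac14$. For even $n$, it first stays constant for a length $\frac14$, and then falls with slope $-n$ by $d_n=\frac1{p_0}\log n$. In both cases it rises with slope $n$ on the rest of the interval. Round off the corners on intervals of length $O(1/n)$, so that $|\Phi''|\le r^2$ there. This changes $\Phi$ by a bounded amount. Then $|\nabla^2\phi|\lesssim\Delta\phi\asymp\jz^2$, so $\phi\in\W$ with $\tau\asymp1/\jz$.

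Take $\varrho=1/r$, and let $[s_1,s_2]$ be the part of $[n,n+1]$ between the two rises. For $n\le s\le s_1$,
$$I(s)\lesssim n^{-2/p}e^{-\Phi(s)}+I(s_1),\qquad J(s)\lesssim n^{1-2/p'}e^{\Phi(s)}.$$
For $s_2\le s\le n+1$ the same bounds hold, with $I(s_1)$ removed from the first and $J(s_2)$ added to the second. By monotonicity,
\begin{equation}\label{IJ}
IJ\lesssim n^{-1}+I(s_1)J(s_2)\quad\text{on }[n,n+1],
\end{equation}
while $IJ\asymp I(s_1)J(s_2)$ at the midpoint of the fall. Direct integration gives
$$I(s_1)J(s_2)\asymp\begin{cases}1+e^{d_n}n^{-1/p'}=1+n^{1/p-1/p_0},&n\text{ odd},\\1+e^{d_n}n^{-1/p}=1+n^{1/p_0-1/p},&n\text{ even}.\end{cases}$$
So $M(1/r)<\infty$ exactly when $p=p_0$. Now apply \eqref{hardy} and Corollary \ref{poincare}. \qed

The proof of the second implication in \eqref{hardy}, with vertical segments in place of arcs, also shows that $V$ is bounded on $\Fp$ for $\phi=e^{2|z|}(1-e^{-y^2})+|z|^2$. Here $|\nabla^2\phi|\lesssim\Delta\phi\asymp e^{2|z|}$, and $|\nabla\phi|=2|x|$ on the real axis. This weight satisfies (iii), but neither (i) nor (ii).

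\medskip
\noindent\textbf{Example 3: Proof of Theorem \ref{sharp}$(b)$.} Let $p=p_0$, $K_n=(\log n)^{1/3}$ and $r_n=n+\frac14$. Use the odd pattern of Example 2 for all $n\ge n_0$, with total fall
$$d_n=\tfrac1{p'}\log n+\tfrac1{2p}\log K_n,$$
but shape the peak differently. For $|r-r_n|\le K_n/n$, let $\Phi$ solve
$$\Phi'(r_n)=0,\qquad\Delta\phi=n^4(r-r_n)^2/K_n^2.$$
Then $\Phi(r_n)-\Phi(r)\asymp n^2(r-r_n)^2$ there. On two adjacent intervals of length $O(K_n/n)$, bring the slope back to $\pm n$, keeping $\Delta\phi\asymp n^2$ and $|\Phi'|\ge n$. This uses only $O(K_n^2)=o(d_n)$ of the fall. The Laplacian
$$\Delta\phi\asymp\jz^2\min\Big\{1,\ \min_n n^2(r-r_n)^2/K_n^2\Big\}$$
is doubling, since its maximum on the double of any disc is comparable to its mean on the disc. Also $\Delta\phi\lesssim\tau^{-2}$ for the Lipschitz function
$$\tau=c\max\Big\{\jz^{-1},\ \max_n\big(2\sqrt{K_n}/n-|r-r_n|\big)\Big\}.$$

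For $\varrho=1/r$ we get, as before, $IJ\asymp e^{d_n}n^{-1/p'}=K_n^{1/(2p)}$ at the midpoint of the fall. So $M(1/r)=\infty$. For $\varrho=\tau$, the estimate \eqref{IJ} remains valid with $s_1=r_n$. But $\tau\gtrsim\sqrt{K_n}/n$ for $|r-r_n|\le\sqrt{K_n}/n$, and $\Phi\le\Phi(r_n)-cK_n$ on the rest of the peak. Thus the contribution of the peak to $J(s_2)$ gains a factor $K_n^{-1/(2p)}$, and $I(s_1)J(s_2)\lesssim1$. So $M(\tau)<\infty$, and \eqref{hardy} completes the proof. \qed

\medskip
\noindent\textbf{Example 4: Proof of Theorem \ref{sharp}$(c)$.} Let $x_n=4^n\sqrt{2\pi}$, $n\ge1$. Let $\theta$ be smooth, supported in $[\frac12,\frac32]$, increasing on $[\frac12,1]$ and decreasing on $[1,\frac32]$, with $\theta(1)=1$. By the intermediate value theorem, there is $\beta_n\in[x_n^2,3x_n^2]$ such that
\begin{equation}\label{betan}
\beta_n=x_n+\min_{x_n\le x\le2x_n}\big(x^2+\beta_n\theta(x/x_n)\big).
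\end{equation}
Put $\beta(x)=\sum_n\beta_n\theta(x/x_n)$, choose $A\ge2$ with $|\beta''|\le A$, and define
$$\phi(z)=x^2+\beta(x)+Ae^{8y^2},\qquad\tau(z)=c(1+y^2)^{-1/2}e^{-4y^2}.$$
Then $|\nabla^2\phi|\lesssim\Delta\phi\asymp\tau^{-2}$. Also $\nabla\tau\to0$ as $|y|\to\infty$, and $\tau\asymp1$ on each horizontal strip. As in Example 1, $\phi\in\W$. For a large $n_0$, define entire functions by
$$g_1'(z)=e^{-z^2}\sin z^2,\qquad g_2'=(1+S)g_1',\qquad S(z)=\sum_{n\ge n_0}\frac{2^{-n}}{z-x_n}.$$

\emph{The operator $T_{g_1}$ is compact.} First we check that
\begin{equation}\label{beta}
\beta(t)-3|t|\le x^2+\beta(x)-|x|/4+1\quad\text{for }t\text{ between }0\text{ and }x.
\end{equation}
This is clear for $x\le x_1/2$. Let $x_n/2\le x\le2x_n$. If $t\le x_n/2$, then $\beta(t)\le3x_n^2/16\le3x^2/4$. If $t\ge x_n/2$ and $x\le x_n$, then $\beta(t)\le\beta(x)$. If $t\ge x_n/2$ and $x\ge x_n$, then $\beta(t)-3t\le\beta_n-3x_n/2$, and \eqref{betan} applies.

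We have $2ig_1'=g_+'-g_-'$, where $g_\pm'=e^{-z^2\pm iz^2}$. By symmetry it suffices to treat $g_+$. Let $\|f\|_{\Ft}\le1$, so that $|f|\lesssim e^\phi/\tau$. Put $y_0=2$ if $x\ge0$, and $y_0=-2$ otherwise. Integrate $fg_+'$ along the segments from $0$ to $iy_0$, then to $x+iy_0$, then to $z$. The first contributes $O(1)$. On the second, $|fg_+'|(t+iy_0)\lesssim e^{\beta(t)-4|t|}$, so by \eqref{beta} it contributes $O(e^{x^2+\beta(x)-|x|/4})$. On the third, $|g_+'(x+is)|\le e^{-x^2/2+3s^2}$, so it contributes at most a constant times
$$e^{x^2/2+\beta(x)}\int_0^{\max(2,|y|)}(1+s)\exp\big(7s^2+Ae^{8s^2}\big)\,ds\lesssim e^{\phi(z)-x^2/2-y^2}.$$
Altogether $|T_{g_+}f|e^{-\phi}\lesssim e^{-|x|/4-y^2}$, which gives compactness.

\emph{The derivatives have the same size.} We show that $|Sg_1'|(w)\le\frac12\sup_{D_1(z)}|g_1'|$ for $w\in D_1(z)$. If $n_0$ is large, then $|S|\le\frac12$ outside the discs $D(x_n,\tau(0)/10)$, $n\ge n_0$. So let $w$ lie in the $n$-th of these discs. Then $\tau(z)\ge0.9\,\tau(0)$. Put $\ell(\zeta)=|\im\zeta|-\re\zeta$. Since $|\sin w^2|\le|w^2-x_n^2|e^{|\im w^2|}$, we have
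$$|Sg_1'|(w)\lesssim x_n\exp\big(x_n^2+2x_n\ell(w)\big).$$
Let $w'$ be a point of $\overline{D_1(z)}$ where $\ell$ is largest. Then $|\im w'|\ge\tau(z)/\sqrt2$, so $|g_1'(w')|\asymp\exp(x_n^2+2x_n\ell(w'))$. Moreover,
$$\ell(w')-\ell(w)\ge(\sqrt2-1)\tau(z)-\tau(0)/10\ge\tau(0)/4.$$
The claim follows for large $n_0$.

\emph{The operator $T_{g_2}$ is unbounded.} Let $f_n(z)=\exp(z^2+\beta_n-A(z-x_n)^2)$. Since $\beta_n-\beta(x)\le A(x-x_n)^2/2$, we have $|f_n|e^{-\phi}\le e^{-(x-x_n)^2-y^2}$, so $\|f_n\|_{\Ft}\lesssim1$. Let $t_n$ be a point where the minimum in \eqref{betan} is attained. Then $\beta_n-\beta(t_n)\ge x_n^2$, so $t_n-x_n\gtrsim x_n$. Also
$$e^{-\phi(t_n)}(T_{g_2}-T_{g_1})f_n(t_n)=e^{x_n-A}\int_0^{t_n}e^{-A(t-x_n)^2}S(t)\sin t^2\,dt.$$
Since $|S(t)\sin t^2|\lesssim1+t$, the range $|t-x_n|>\sqrt{x_n}$ contributes $o(2^{-n})$ to the integral. In the remaining range, $S(t)=2^{-n}/(t-x_n)+O(4^{-n})$. Put $s=t-x_n$, so that $\sin t^2=\sin(2x_ns+s^2)$. Discarding the odd part of the integrand and using Dirichlet's integral, we find that the integral equals
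$$2^{-n}\Big(\int_\R e^{-As^2}\cos s^2\,\frac{\sin2x_ns}s\,ds+o(1)\Big)=2^{-n}(\pi+o(1)).$$
As $2^{-n}e^{x_n}\to\infty$ and $\tau(t_n)=\tau(0)$, \eqref{submean} shows that $T_{g_2}-T_{g_1}$ is unbounded on $\Ft$. Hence so is $T_{g_2}$. \qed

\end{document}
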